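\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Instance-Optimal Support Recovery for Single Index Models:\\ Every Link and Every Sparse Coefficient Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
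We study how many observations an efficient procedure needs in order to recover the signed support of an $s$-sparse unit vector $\beta$ in the model $Y=f(X^\top\beta,\varepsilon)$, $X\sim N_p(0,I_p)$. The link is unknown, and neither it nor the nonzero coefficients are restricted. Up to logarithmic factors, the answer is an explicit function of the sorted coefficients and of the order $k$ of the first informative inverse moment. When $2s^2\le p$ it is
\[
\max\Big\{\max_{t\le s}\ t/Q_t^{k},\ \ \beta_{\min}^{-2}\Big\},
\]
where $Q_t$ is the sum of the $t$ largest squared coefficients. A slightly longer formula covers all $s=O(p^{1-\delta})$. One polynomial-time algorithm attains this sample size for all $\beta$ at once. The second term is the usual statistical requirement. We prove that the first is necessary for low-degree polynomial estimators, separately for each link and each list of coefficients. We also find the best correlation attainable with fewer observations and, for $s\le p^{1/5}$, the whole tradeoff between sample size and running time. The tradeoff amounts to restricting the inner maximum to $t\ge t_0$ when time $p^{O(t_0)}$ is allowed.
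\end{abstract}

\section{Introduction}

Inverse regression makes it possible to select variables without modelling the way in which they act on the response. Its basic testing ground is the single index model
\begin{equation}\label{model}
Y=f(X^\top\beta,\varepsilon),\qquad X\sim N_p(0,I_p),\qquad \|\beta\|_2=1,\quad \|\beta\|_0=s,
\end{equation}
with $f$ unknown and $\varepsilon$ independent of $X$. Write $Z=X^\top\beta$. \citet{NLL} showed that a thresholded version of sliced inverse regression (SIR; \citealp{Li91}) recovers the signed support from $O(s\log p)$ observations, and that no method improves on this order. They concluded that in their model class, unlike in sparse PCA, computation has no statistical cost when $s=O(p^{1-\delta})$.

That conclusion rests on two restrictions. The curve $\E[Z\mid Y]$ must not vanish, and all nonzero coefficients must have the same magnitude. The first fails for every symmetric link, and then computation does appear to have a cost: for equal magnitudes, the best known efficient methods need about $s^k$ observations when the first informative inverse moment has order $k$ and $s\le\sqrt p$. But this is a worst case. Large coefficients are found early and help to find the smaller ones, so the cost depends on the whole list of magnitudes. The general question is therefore the following. \emph{Given a link and a list of coefficients, how many observations does an efficient method need?}

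We answer this question up to logarithmic factors, with efficiency in the lower bound measured by polynomial degree. The answer is the quantity $N_k(\beta)$ of Definition~\ref{def:N}.
\begin{enumerate}
\item Below $N_k(\beta)$, low-degree estimators miss about half of the support or more, even if they know the link and the magnitudes (Theorem~\ref{thm:lower}).
\item Above $N_k(\beta)$ and the statistical limit $\beta_{\min}^{-2}$, a polynomial-time algorithm recovers the signed support exactly. It uses nothing about the model except $k$ (Theorem~\ref{thm:upper}).
\item For very sparse vectors we determine the sample size at every level of computational effort, from polynomial time to exhaustive search (Theorem~\ref{thm:trade}).
\end{enumerate}
These results identify the single index models that have a polynomial gap between statistical and computational sample sizes, and give the size of the gap. For instance, suppose that the squared coefficients decay like $j^{-a}$, $0\le a<1$, and that $2s^2\le p$. Then the efficient sample size is $s^{\max\{1,k(1-a)\}}$, so the gap closes exactly at $a=1-1/k$.

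\subsection{Related Work}

The order $k$ is the generative exponent of \citet{DPLB}. Without sparsity, they showed that $p^{k/2}$ observations suffice for $k\ge2$, and they proved matching statistical query and low-degree testing bounds. For $s=o(\sqrt p)$, \citet{CWLYW} obtained the sample size $s^k$, up to logarithms, together with a statistical query lower bound. The case $k=2$ goes back to \citet{CW} and includes sparse phase retrieval, where the rate $s^2\log p$ is due to \citet{CLM}. Evidence that this rate is needed is given by \citet{BB}, \citet{AV} and \citet{LBP}. All of these are worst-case statements, and our formula returns their exponents when the magnitudes are equal.

Unequal coefficients are known to help when $k=2$. In phase retrieval, \citet{JH} exploited fast decay, while \citet{WR} and \citet{CLY} obtained sample sizes of about $s/\|\beta\|_\infty^2$. Closest to our upper bound is the work of \citet{XWE} on sparse PCA, whose algorithm succeeds with about $\max_t (t/Q_t^2)\log p$ observations. We extend this expression to all links, and show how it must change when $s>\sqrt p$. Our algorithm combines the truncated power method \citep{YZ} with the partial traces of \citet{DNGL} and \citet{DPLB}. To our knowledge no computational lower bound that matches for every list of coefficients was available, even for phase retrieval. That bound is our main contribution. Tradeoffs between time and signal strength for equal magnitudes were found in sparse PCA by \citet{DKWB} and in sparse tensor PCA by \citet{CD}.

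The low-degree framework is surveyed by \citet{Wein}. Earlier applications to sparse regression \citep{FP,AV} concern testing. Testing bounds cannot give our result: a few large coefficients may make detection easy while most of $\beta$ stays out of reach. We therefore bound the estimation error directly. We use the duality method of \citet{SoW}, which extends the cumulant method of \citet{ScW}. Like \citet{ZLi}, we first condition on what is expected to be recoverable; see also \citet{FJSW}. These papers treat additive noise or random graphs. Given the responses, the design in \eqref{model} has neither structure, and we build the dual certificate from its inactive columns instead.

\subsection{Preliminaries and Notation}

We observe $n$ independent copies of \eqref{model}. The pair $(f,\varepsilon)$ is fixed, and $Y$ is real valued and not independent of $Z$. With $\He_m$ the monic Hermite polynomials, put
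\[
k=\min\{m\ge1:\ \E[\He_m(Z)\mid Y]\ne0\}.
\]
This is finite because the Hermite polynomials are complete. The links of \citet{NLL} have $k=1$. We assume neither smoothness nor their sliced stability condition.

Let $S$ be the support of $\beta$, and let $b_1\ge\dots\ge b_s=\beta_{\min}>0$ be the nonzero magnitudes. For $r\in(0,1]$ define
\[
Q_t=\sum_{j\le t}b_j^2,\qquad t(r)=\min\{t:Q_t\ge r\},\qquad b(r)=b_{t(r)},\qquad q_0=\max\{b_1^2,p^{-1/2}\}.
\]
Limits are taken as $p\to\infty$, and everything except $(f,\varepsilon)$ and $\delta$ may vary with $p$. We write $\ell=\log p$. Constants $c,C>0$ depend only on $(f,\varepsilon)$ and $\delta$. For a vector $u$, let $\bar u=u/\|u\|_2$, with $\bar0=0$. The Hermite tensor of order $k$ is $\mathbf H_k(x)=(-1)^k\nabla^k\phi_p(x)/\phi_p(x)$, where $\phi_p$ is the $N_p(0,I_p)$ density.

\subsection{Organization}

Section~\ref{sec:main} states the results and Section~\ref{sec:ex} evaluates them in examples. The three theorems are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:trade}. Section~\ref{sec:disc} discusses their limits, and Appendix~\ref{app} proves the auxiliary lemmas.

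\section{Main Results}\label{sec:main}

\subsection{The critical sample size}

\begin{definition}\label{def:N}
For $q_0\le q\le1$, let
\[
N_k(\beta,q)=\sup_{q_0\le r\le q}\ r^{1-k}\min\{b(r)^{-2},\,pr\},\qquad N_k(\beta)=N_k(\beta,\max\{q_0,1/2\}).
\]
\end{definition}

The formula has a simple reading. A direction whose squared correlation with $\beta$ is $r$ turns the $k$th inverse moment into a noisy copy of $\beta$, with signal-to-noise ratio $nr^{k-1}$. This copy improves on $r$ after thresholding if $nr^{k-1}\gg b(r)^{-2}$, and without thresholding if $nr^{k-1}\gg pr$. The starting level $q_0$ comes from guessing the largest coordinate or from taking partial traces. Thus $N_k(\beta,q)$ is the price of the most expensive level between $q_0$ and $q$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(a)] We have $q^{-k}\le N_k(\beta,q)\le p^k$. If $b_1^2<p^{-1/2}$, then $N_k(\beta,q)\ge p^{k/2}$.
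\item[(b)] If $b_1^2\le r\le1/2$, then $r^{1-k}b(r)^{-2}\le3^k\,t(2r)/Q_{t(2r)}^k$.
\item[(c)] If $2s^2\le p$, then $\max\{N_k(\beta),s\}\asymp\max_{t\le s}t/Q_t^k$.
\end{enumerate}
\end{lemma}

\subsection{Optimal sample size for efficient recovery}

\subsubsection{Computational barrier}

In the lower bounds the magnitudes $b_1,\dots,b_s$ are fixed and known, while their positions and signs are uniformly random.

\begin{definition}
A \emph{degree-$D$ estimator} is a vector $F=(F_1,\dots,F_p)$ with $\E\|F\|_2^2<\infty$, whose entries are polynomials of degree at most $D$ in the entries of the design matrix. The coefficients of these polynomials may be arbitrary functions of the responses and of the position and sign of the coefficient $b_1$.
\end{definition}

Giving away $b_1$ removes the global sign ambiguity, which would otherwise make the first bound below trivial for symmetric links.

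\begin{theorem}\label{thm:lower}
Fix $\delta>0$. Let $s=o(p)$, $1\le D\le p/(8s)$ and $q_0\le q\le1-\delta$. If
\[
n\le N_k(\beta,q)\big/(D\log p)^{6k+7},
\]
then every degree-$D$ estimator satisfies
\begin{equation}\label{eq:fail}
\big(\E\ip F\beta\big)^2\le(1+o(1))\,q\,\E\|F\|_2^2
\qquad\text{and}\qquad
\E\|F-\one_S\|_2^2\ge(1-o(1))\,(s-t(q)).
\end{equation}
\end{theorem}

Since $t(1/2)\le\lceil s/2\rceil$, the choice $q=1/2$ shows that the error in the support is at least about $s/2$. If $s=O(p^{1-\delta})$ and $n$ falls short of $N_k(\beta,q)$ by a power of $p$, the theorem excludes degrees up to a power of $p$.

\subsubsection{Optimality of iterated inverse moments}

Let $\kappa\in\{0,1\}$ have the parity of $k-1$. For $\|w\|_2\le1$, define a tensor of order $k-1$ and Frobenius norm at most one by
\[
\mathbf W(w)=w^{\otimes\kappa}\otimes\Big(\frac{ww^\top+p^{-1/2}I_p}{2}\Big)^{\otimes(k-1-\kappa)/2}.
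\]
For a tensor $\mathbf T$ of order $k$, the vector $\mathbf T[\mathbf W]$ has entries $\ip{\mathbf T}{e_j\otimes\mathbf W}$.

\begin{algo}\label{alg}
Put $R=\lceil\log_2p\rceil+1$. Split the data into $R+3$ batches of size $n'=\lfloor n/(R+3)\rfloor$, and set $\sigma=\ell^{(k+2)/2}/\sqrt{n'}$.
\begin{enumerate}
\item Take $H=\lceil\ell\rceil$ responses $y_1,\dots,y_H$ from the first batch as cut points. On each later batch, let $\widehat{\mathbf T}_h$ be the average of $\one\{Y\le y_h\}\mathbf H_k(X)$.
\item For each $h\le H$ and $j\le p$, start from $w=e_j$ and make $R$ rounds, one on each of the next $R$ batches. In a round, compute $u=\widehat{\mathbf T}_h[\mathbf W(w)]$, let $v$ be $u$ with all entries of size at most $\ell\sigma$ set to zero, and replace $w$ by the normalization of $\bar u+\bar v$. Keep $\bar u$ and $\bar v$ from the last round as candidates.
\item On the next batch, maximize $|\ip{\widehat{\mathbf T}_h}{w^{\otimes k}}|$ over all $h$ and all candidates $w$. Call the maximizer $(\hat h,\hat\beta)$.
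\item On the last batch, compute $u=\widehat{\mathbf T}_{\hat h}[\hat\beta^{\otimes(k-1)}]$. Output $\hat\beta$ and the signs of the entries of $u$ that exceed $\sigma$ in size.
\end{enumerate}
\end{algo}

For fixed $k$ the running time is polynomial. The algorithm is not given $s$, the magnitudes or the link.

\begin{theorem}\label{thm:upper}
For any unit vector $\beta$, the following hold with probability tending to one.
\begin{enumerate}
\item[(a)] If $q_0\le q\le1$ and $n\ge N_k(\beta,q)\log^{k+7}p$, then $\ip{\hat\beta}{\beta}^2\ge(1-o(1))q$.
\item[(b)] If $n\ge\max\{N_k(\beta),\beta_{\min}^{-2}\}\log^{k+7}p$, then Algorithm~\ref{alg} outputs the signed support of $\beta$ or of $-\beta$.
\end{enumerate}
\end{theorem}

Part (a) and Theorem~\ref{thm:lower} give the same correlation $q$, to first order, at the same sample size, up to logarithms. So they describe the whole learning curve and not only the point of recovery.

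\begin{remark}\label{rem:stat}
The term $\beta_{\min}^{-2}$ is needed by all procedures as soon as the link is noisy. Suppose that the Kullback--Leibler divergence between $f(u,\varepsilon)$ and $f(v,\varepsilon)$ is at most $C(u-v)^2$. Moving the smallest coefficient to an inactive position changes the law of the sample by a divergence of at most $2Cn\beta_{\min}^2$. By Pinsker's inequality the two supports cannot be told apart when $n\beta_{\min}^2\to0$.
\end{remark}

\subsubsection{Trading time for observations}

\begin{theorem}\label{thm:trade}
\begin{enumerate}
\item[(a)] For each $t_0\le s$ there is an algorithm with running time $n^{O(1)}p^{O(t_0)}$ that recovers the signed support, up to a global sign and with probability tending to one, whenever
\[
n\ge\max\Big\{\max_{t_0\le t\le s}t/Q_t^k,\ \beta_{\min}^{-2}\Big\}\log^{k+7}p.
\]
\item[(b)] Let $s\le p^{1/5}$ and $Q_t\le1/2$. If $1\le D\le t/\log^4p$ and $n\le t/(Q_t^k\log^4p)$, then every degree-$D$ estimator satisfies \eqref{eq:fail} with $q=Q_t$.
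\end{enumerate}
\end{theorem}

The terms with $Q_t>1/2$ are at most $2^ks\le2^k\beta_{\min}^{-2}$. Hence, with Remark~\ref{rem:stat}, the two parts match up to logarithms in both the sample size and the degree. The choice $t_0=s$ in (a) shows that about $\beta_{\min}^{-2}$ observations suffice for every link when time is unlimited. The gap between the computational and statistical sample sizes is therefore the factor $\max\{1,\beta_{\min}^2N_k(\beta)\}$, up to logarithms.

\section{Examples}\label{sec:ex}

For $k=1$ we always have $N_1(\beta)\le\beta_{\min}^{-2}$. So the absence of a polynomial gap found by \citet{NLL} persists for arbitrary coefficients. In the examples below $k\ge2$.

\begin{example}[Equal magnitudes]
Here $N_k(\beta)\asymp\min\{s^k,p^{k/2}\}$. Up to a constant this is the largest value over all $s$-sparse vectors, since $q_0\ge1/s$ and $b(r)^{-2}\le2s$ for $r\le1/2$.
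\end{example}

\begin{example}[One large coefficient]
Let $b_1^2=\mu$, where $\max\{1/s,p^{-1/2}\}\le\mu\le1/4$, and let the other magnitudes be equal. Then $N_k(\beta)\asymp\min\{s\mu^{1-k},p\mu^{2-k}\}$. For $k=2$, this shows that the sample size $s/\|\beta\|_\infty^2$ of \citet{WR} and \citet{CLY} is essentially optimal for these vectors, as long as it is below $p$.
\end{example}

\begin{example}[Power decay]
Let $b_j^2\propto j^{-a}$ with $0\le a<1$ and $2s^2\le p$. Then $Q_t\asymp(t/s)^{1-a}$ and $\beta_{\min}^{-2}\asymp s$. By Lemma~\ref{lem:N}(c), the efficient sample size is $s^{\max\{1,k(1-a)\}}$. In phase retrieval the quadratic barrier disappears exactly when the magnitudes decay like $j^{-1/4}$ or faster.
\end{example}

\begin{example}[An interior bottleneck]
Let $k=3$. Take one squared coefficient equal to $p^{-0.3}$ and $p^{0.2}$ equal to $p^{-0.4}$, and spread the remaining mass evenly over $p^{0.9}$ coordinates. Then $N_3(\beta)\asymp p^{1.2}$, and the supremum is approached near $r=p^{-0.2}$, after the second tier has been found. The statistical sample size is $p^{0.9}$ and the worst-case one is $p^{1.5}$. Keeping only one of the two terms of the minimum in Definition~\ref{def:N} would give $p^{1.3}$, so both kinds of step are used.
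\end{example}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We reveal the coefficients above the bottleneck and hide each of the others in its own block of columns. We then construct a random variable that has the same covariances with low-degree polynomials as a hidden coordinate of $\beta$, but a much smaller norm. The norm is a sum over connected diagrams, and the two terms in Definition~\ref{def:N} are what makes this sum converge.

\subsection{Conditioning}\label{sec:cond}

Fix $t\ge1$ and $r$ with $\rho:=Q_t\le r\le1-\delta$. For $t<a\le s$ put
\[
\gamma_a=\frac{b_a}{\sqrt{1-\rho}},\qquad L_a=\Big\lceil\frac p4\Big(\gamma_a^2+\frac1s\Big)\Big\rceil.
\]
Then $\sum_a\gamma_a^2=1$ and $t+\sum_aL_a\le p/2+s\le p$. Moreover
\begin{equation}\label{eq:L}
L_a\ge\frac p{4s}\ge2D,\qquad\sum_a\frac{\gamma_a^4}{L_a}\le\frac4p.
\end{equation}
Generate $\beta$ as follows. Place $b_1,\dots,b_t$ at random positions with random signs. Among the other positions choose disjoint blocks $\Omega_a$ of sizes $L_a$ uniformly at random. Place $b_a$ at a uniform position $J_a\in\Omega_a$ with a uniform sign $\xi_a$. By symmetry this gives the required prior. Let $\Omega=\bigcup_a\Omega_a$ and $S'=\{J_a:t<a\le s\}$, and let $a(j)$ be the block of a column $j\in\Omega$.

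Let $\cG$ be generated by the responses, the blocks, the positions and signs of $b_1,\dots,b_t$, and all columns of the design outside $\Omega$. For the $i$th observation write
\[
Z_i=\sqrt\rho\,V_i+\sqrt{1-\rho}\,W_i,\qquad W_i=\sum_a\xi_a\gamma_aX_{iJ_a},
\]
so that $V_i$ is $\cG$-measurable. The conditional law given $\cG$ is as follows.
\begin{itemize}
\item The pair $(J,\xi)$ has its prior law and is independent of $(W_i)$.
\item The $W_i$ are independent, each with its conditional law given $(Y_i,V_i)$.
\item Given $J,\xi$ and $(W_i)$, the entries in $\Omega$ are standard Gaussian, conditioned on the $n$ linear equations that define $(W_i)$.
\end{itemize}
Define coefficients $c_{i,m}$ and $\varkappa_{i,m}$ through the formal power series
\[
\psi_i(x)=\E[e^{xW_i-x^2/2}\mid\cG]=\sum_{m\ge0}\frac{c_{i,m}x^m}{\sqrt{m!}}=\exp\Big(\sum_{m\ge1}\varkappa_{i,m}x^m\Big).
\]
The link enters the proof only through the next lemma.

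\begin{lemma}\label{lem:coef}
If $n\le p^k$, there is an event $\cE\in\cG$ of probability $1-O(1/p)$ on which, for all $m\ge1$,
\[
\lambda_m:=\sum_{i=1}^n(c_{i,m}^2+\varkappa_{i,m}^2)\le(C\ell^3)^m\big(nr^{(k-m)_+}+1\big).
\]
\end{lemma}

\subsection{A dual certificate}\label{sec:cert}

In this subsection and the next, probabilities are conditional on $\cG$. We use power series $P=\sum_\nu P_\nu z^\nu$ in variables $z_{ij}$, $i\le n$, $j\in\Omega$, with the inner product $\ip P{P'}=\sum_\nu\nu!\,P_\nu P'_\nu$ and its norm. For a polynomial $P$ let $\widehat P=\sum_\nu P_\nu\He_\nu(X)$. Every polynomial in the columns of $\Omega$ equals $\widehat P$ for a unique $P$ of the same degree.

Call $B\subset\Omega$ \emph{transversal} if it has at most one column in each block. For such $B$ let
\[
\Psi_{B,\xi}=\prod_{i=1}^n\psi_i\Big(\sum_{j\in B}\xi_{a(j)}\gamma_{a(j)}z_{ij}\Big),
\]
and let $\Psi^*_{B,\xi}$ be the sum of those of its monomials that involve every column of $B$. Then $\Psi_{S',\xi}=\sum_{B\subset S'}\Psi^*_{B,\xi}$. Given $(J,\xi)$, the series $\Psi_{S',\xi}$ is the expectation of $\exp\sum_{i,j}(z_{ij}X_{ij}-z_{ij}^2/2)$. Columns outside $S'$ are standard Gaussian and independent of everything else. So for any polynomial $y$ that involves only columns outside $S'$,
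\begin{equation}\label{eq:pair}
\E[\widehat P\,\widehat y\mid J,\xi]=\ip P{y\,\Psi_{S',\xi}},\qquad\E[\widehat y^{\,2}\mid J,\xi]=\|y\|^2.
\end{equation}

Fix a block $a_0$, a column $j_0\in\Omega_{a_0}$ and $\iota\in\{0,1\}$. The target is
\[
x=\xi_{a_0}^\iota\one\{J_{a_0}=j_0\},
\]
which is the support indicator of $j_0$ for $\iota=0$ and the sign of $\beta_{j_0}$ for $\iota=1$. For transversal $B$ put
\[
\vartheta_B=\PP(J_{a_0}=j_0\mid B\subset S'),\qquad M_B=\E_\xi\Psi^*_{B,\xi},\qquad T_B=\vartheta_B\,\E_\xi[\xi_{a_0}^\iota\Psi^*_{B,\xi}],
\]
and put $M_B=T_B=0$ for other $B$. Families indexed by subsets form a commutative ring under the product $(y*M)_A=\sum_{B\subset A}y_{A\setminus B}M_B$. Since $M_\emptyset=1$, the family $M$ is invertible, and $y=T*M^{-1}$ is given by
\begin{equation}\label{eq:y}
y_A=\sum_{i\ge0}(-1)^i\sum_{\substack{A=B_0\sqcup\dots\sqcup B_i\\B_1,\dots,B_i\ne\emptyset}}T_{B_0}M_{B_1}\cdots M_{B_i}.
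\end{equation}
This sum has at most $(|A|+1)^{|A|}$ terms, and every monomial of $y_A$ involves exactly the columns of $A$. Also $\vartheta_{B_0}\le\vartheta_A^*$, where $\vartheta_A^*=1$ if $j_0\in A$ and $\vartheta^*_A=1/L_{a_0}$ otherwise. Note that
\begin{equation}\label{eq:root}
(\vartheta_A^*)^2\prod_{j\in A}L_{a(j)}^{-2}=L_{a_0}^{-2}\prod_{j\in A\setminus\{j_0\}}L_{a(j)}^{-2}.
\end{equation}
Let $y_A^{\le D}$ be the part of $y_A$ of degree at most $D$.

\begin{lemma}\label{lem:cert}
There is a random variable $g$ such that $\E[g\widehat P]=\E[x\widehat P]$ for all $P$ of degree at most $D$, and
\[
\E g^2\le\sum_{|A|\le D}8^{|A|}\,\|y_A^{\le D}\|^2\prod_{j\in A}L_{a(j)}^{-2}.
\]
\end{lemma}

\begin{proof}
For $|A|\le D$ let $\pi_A=\prod_a(L_a-|A\cap\Omega_a|)!/L_a!$. If $B$ is transversal and disjoint from $A$, then $\PP(B\subset S'\mid A\cap S'=\emptyset)=\pi_{A\cup B}/\pi_A$. Define
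\[
g=\sum_{|A|\le D}\frac{\pi_A\one\{A\cap S'=\emptyset\}}{\PP(A\cap S'=\emptyset)}\,\widehat{y_A^{\le D}}.
\]
Monomials of degree above $D$ are orthogonal to $P$, so \eqref{eq:pair} gives
\[
\E[g\widehat P]=\sum_{|A|\le D}\pi_A\ip P{(y*M)_A}=\sum_{|A|\le D}\pi_A\ip P{T_A}=\E[x\widehat P].
\]
The last step uses $\PP(A\subset S',J_{a_0}=j_0)=\pi_A\vartheta_A$ for transversal $A$. Given $J$, the terms of $g$ are orthogonal. Hence $\E g^2=\sum_A\pi_A^2\|y_A^{\le D}\|^2/\PP(A\cap S'=\emptyset)$. Finally $L_a\ge2D$ implies $\pi_A\le\prod_{j\in A}(2/L_{a(j)})$ and $\PP(A\cap S'=\emptyset)\ge2^{-|A|}$.
\end{proof}

\subsection{The norm of the certificate}

\begin{lemma}\label{lem:diag}
Suppose that $0<\fb\le\fr$ and $\epsilon\le2^{-10}D^{-6}$ satisfy
\[
\max_a\gamma_a^2\le\fb,\qquad\sum_a\gamma_a^4/L_a\le\fb\fr,\qquad\lambda_m\le\epsilon^m\fb^{-1}\fr^{1-m}\quad(m\ge1).
\]
Then $\E g^2\le L_{a_0}^{-2}\big(\one\{\iota=0\}+2^{10}D^6\epsilon\,\gamma_{a_0}^2/\fb\big)$.
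\end{lemma}

\begin{proof}
An \emph{edge} is a sequence $E=(j_1,\dots,j_m)$ of $m\ge1$ columns, with repetitions allowed. Its entries are its \emph{legs}, and its weight is
\[
\omega_E=\sum_{i=1}^n\varkappa_{i,m}\prod_{l=1}^m\gamma_{a(j_l)}z_{ij_l}.
\]
A \emph{diagram} $\cD$ is a sequence of $e$ edges, of sizes $m_1,\dots,m_e$. It has $d=\sum_lm_l$ legs, of which $d_j$ are at column $j$. Write $V(\cD)$ for the set of its columns and $\omega_\cD$ for the product of its edge weights. Expanding the exponential form of $\psi_i$ gives
\[
\Psi^*_{B,\xi}=\sum_{V(\cD)=B}\frac{\omega_\cD}{e!}\prod_{j\in B}\xi_{a(j)}^{d_j}.
\]
Insert this in \eqref{eq:y} and interleave the edge sequences of the factors. We obtain
\[
y_A=\sum_{V(\cD)=A}\chi(\cD)\frac{\omega_\cD}{e!},\qquad\chi(\cD)=(\tau*\mu^{-1})_A.
\]
Here $\tau$ and $\mu$ are the following scalar families on subsets of $A$. If $B$ is transversal, and each edge of $\cD$ lies inside $B$ or is disjoint from it, then
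\[
\mu_B=\E_\xi\prod_{j\in B}\xi_{a(j)}^{d_j},\qquad\tau_B=\vartheta_B\,\E_\xi\Big[\xi_{a_0}^\iota\prod_{j\in B}\xi_{a(j)}^{d_j}\Big].
\]
Otherwise $\mu_B=\tau_B=0$. As in \eqref{eq:y}, $|\chi(\cD)|\le(|A|+1)^{|A|}\vartheta_A^*$.

\medskip\noindent\emph{Vanishing terms.} We claim that $\chi(\cD)=0$ unless both of the following hold.
\begin{enumerate}
\item[(i)] $d_j$ is even for every $j\ne j_0$.
\item[(ii)] The edges connect every block that meets $A$ to the block $a_0$.
\end{enumerate}
If $j\ne j_0$ has odd degree, then $\mu_B=\tau_B=0$ for all $B\ni j$, which proves (i). If (ii) fails, then $A=A_1\sqcup A_2$, where $A_2$ is nonempty and avoids $\Omega_{a_0}$, and no edge or block meets both parts. In that case $\mu_B=\mu_{B\cap A_1}\mu_{B\cap A_2}$ and $\tau_B=\tau_{B\cap A_1}\mu_{B\cap A_2}$. With superscripts denoting restriction to subsets of $A_1$ or $A_2$, this says that $\mu=\mu^1*\mu^2$ and $\tau=\tau^1*\mu^2$. So $\tau*\mu^{-1}=\tau^1*(\mu^1)^{-1}$ is supported on subsets of $A_1$, and it vanishes at $A$.

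Call a nonempty diagram \emph{admissible} if it satisfies (i) and (ii). Suppose it meets $u$ blocks other than $a_0$. Each of them carries at least two legs, and the block $a_0$ carries at least one. Since an edge of size $m$ reduces the number of components by at most $m-1$,
\begin{equation}\label{eq:conn}
d-e\ge u.
\end{equation}

\medskip\noindent\emph{Norms.} A polynomial $\ip{\mathbf A}{z^{\otimes d}}$ has squared norm at most $d!\,\|\mathbf A\|_F^2$. The tensor of $\omega_\cD$ is the tensor product of those of its edges. Hence
\[
\|\omega_\cD\|^2\le d!\prod_l\lambda_{m_l}\prod_j\gamma_{a(j)}^{2d_j}.
\]
At most $(2|A|)^d$ diagrams with $d$ legs have column set $A$, and $|A|\le d\le D$. Parts of different degrees are orthogonal, and we apply the Cauchy--Schwarz inequality within each degree. Since $y_\emptyset=\one\{\iota=0\}/L_{a_0}$, Lemma~\ref{lem:cert} and \eqref{eq:root} yield
\begin{equation}\label{eq:sum}
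L_{a_0}^2\,\E g^2\le\one\{\iota=0\}+\sum_{d=1}^D(64D^4)^d\sum_{\cD}\ \prod_l\lambda_{m_l}\prod_{j}\gamma_{a(j)}^{2d_j}\prod_{j\in V(\cD)\setminus\{j_0\}}L_{a(j)}^{-2},
\end{equation}
where $\cD$ runs over admissible diagrams with $d$ legs.

\medskip\noindent\emph{Summation.} The \emph{shape} of a diagram records its edge sizes, which legs share a column, which share a block, and which are at $j_0$ or in $\Omega_{a_0}$. There are at most $2^d(d+1)^{2d}\le(8D^2)^d$ shapes. Fix one, and sum over its placements.

Consider a block other than $a_0$ that has $v\ge1$ columns and $d'\ge2$ legs. Summing over the block and its columns gives at most
\[
\sum_aL_a^{v}L_a^{-2v}\gamma_a^{2d'}\le\sum_a\gamma_a^{2d'}/L_a\le\fr\,\fb^{d'-1}.
\]
The block $a_0$, with $d'\ge1$ legs, gives at most $\gamma_{a_0}^{2d'}\le(\gamma_{a_0}^2/\fb)\fb^{d'}$. The edges give at most $\epsilon^d\fb^{-e}\fr^{e-d}$. By \eqref{eq:conn}, the product of all these bounds is
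\[
\frac{\gamma_{a_0}^2}{\fb}\,\epsilon^d\Big(\frac\fb\fr\Big)^{d-e-u}\le\frac{\gamma_{a_0}^2}{\fb}\,\epsilon^d.
\]
So the sum over $d$ in \eqref{eq:sum} is at most $(\gamma_{a_0}^2/\fb)\sum_{d\ge1}(2^9D^6\epsilon)^d$, and the lemma follows.
\end{proof}

\subsection{Conclusion}

Suppose that on $\cE$ we have $\E[g^2\mid\cG]\le\cV_a^\iota$ for all targets in block $a$, where $\cV_a^\iota$ is deterministic. Given $\cG$, each $F_j$ is a polynomial of degree at most $D$ in the columns of $\Omega$, so it has the same inner product with $g$ as with $x$. The revealed part of $\beta$ has squared norm $\rho$, and the hidden part has norm at most one. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:t1}
|\E\ip F\beta|\le\Big(\sqrt\rho+\Big[\sum_ab_a^2L_a\cV_a^1+\PP(\cE^c)\Big]^{1/2}\Big)\big(\E\|F\|_2^2\big)^{1/2}.
\end{equation}
Also $\E[(F_j-x)^2\mid\cG]\ge\E[x^2\mid\cG]-\E[g^2\mid\cG]$. Summing over $j\in\Omega$,
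\begin{equation}\label{eq:t2}
\E\|F-\one_S\|_2^2\ge\PP(\cE)\Big(s-t-\sum_aL_a\cV_a^0\Big).
\end{equation}

It remains to choose the parameters. Let $\eta=(D\ell)^{-6}$. By the assumption on $n$, for large $p$ there is $r\in[q_0,q]$ with
\[
n\le\eta^{k+1}r^{1-k}\min\{b(r)^{-2},pr\}.
\]
Take $t=\max\{t(r)-1,1\}$. Then $\rho\le r$, $t\le t(q)$, and $b_a\le b(r)$ for all $a>t$. Put
\[
\fr_0=\min\{r,\eta\},\qquad\fb_0=\max\{b(r)^2,1/(p\fr_0)\}.
\]
Since $\fr_0\ge\eta r$, we have
\begin{equation}\label{eq:key}
nr^{k-1}\fb_0\le\eta^k.
\end{equation}
Next, $\fb_0\le\fr_0$. If $\fr_0=r$, this holds because $r\ge q_0$. If $\fr_0=\eta\le r$, then \eqref{eq:key} and $n\ge1$ give $\fb_0\le\eta^kr^{1-k}\le\eta$.

We claim that for all $m\ge1$,
\[
\max\{nr^{(k-m)_+},1\}\le\eta^m\fb_0^{-1}\fr_0^{1-m}.
\]
For $m\le k$, \eqref{eq:key} gives $nr^{k-m}\le\eta^k\fb_0^{-1}r^{1-m}$, and we use $\eta\le1$ and $\fr_0\le r$. For $m>k$ it gives $n\le\eta^k\fb_0^{-1}\fr_0^{1-k}$, and we use $\fr_0^{m-k}\le\eta^{m-k}$. Finally $1\le(\eta/\fr_0)^m\le\eta^m\fb_0^{-1}\fr_0^{1-m}$.

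Let $C_1=\max\{2,1/\delta\}$, $\fb=C_1\fb_0$ and $\fr=C_1\fr_0$. Lemma~\ref{lem:coef} applies because $n\le p^k$ by Lemma~\ref{lem:N}(a). Together with \eqref{eq:L} and the claim, it shows that on $\cE$ the hypotheses of Lemma~\ref{lem:diag} hold with $\epsilon=C\ell^3\eta$. As $D^6\epsilon=C\ell^{-3}$, we may take
\[
\cV_a^0=2L_a^{-2},\qquad\cV_a^1=C\ell^{-3}\gamma_a^2/(\fb L_a^2).
\]
Then $\sum_ab_a^2L_a\cV_a^1\le C\ell^{-3}\fr=o(r)$. Also $\PP(\cE^c)=o(r)$ because $r\ge p^{-1/2}$, and $\sum_aL_a\cV_a^0\le8(s-t)s/p=o(s-t)$. Now \eqref{eq:t1} and \eqref{eq:t2} give \eqref{eq:fail}. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $\zeta(y)=\E[\one\{Y\le y\}\He_k(Z)]$ and $\zeta_h=\zeta(y_h)$. We need a concentration bound and a description of one round.

\begin{lemma}\label{lem:conc}
There is $c_0>0$ such that $\max_h|\zeta_h|\ge c_0$ with probability tending to one. Moreover, let $\mathbf A$ be a tensor with $\|\mathbf A\|_F\le1$ that is determined by earlier batches. For large $p$, with probability at least $1-p^{-10}$,
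\[
\big|\ip{\widehat{\mathbf T}_h}{\mathbf A}-\zeta_h\ip{\beta^{\otimes k}}{\mathbf A}\big|\le\sigma.
\]
\end{lemma}

\begin{lemma}\label{lem:step}
Let $u=\theta\beta+\Delta$ with $\|\Delta\|_\infty\le\sigma$ and $|\ip\Delta\beta|\le\sigma$, and let $v$ be $u$ thresholded at $\ell\sigma$. Suppose that for some $r\in[1/p,1]$,
\begin{equation}\label{eq:snr}
\theta^2\ge4\ell^2\sigma^2\min\{b(r)^{-2},pr\}.
\end{equation}
Then one of $\bar u,\bar v$ has squared inner product at least $(1-O(1/\ell))r$ with $\beta$. For large $p$, the normalization of $\bar u+\bar v$ has squared inner product at least $r/5$ with $\beta$.
\end{lemma}

Write $N=N_k(\beta,q)$. For large $p$ we have $n'\ge n/(2\ell)$, so $\sigma^{-2}\ge\ell^4N/2$. The argument below uses $O(p\ell^2)$ tensors $\mathbf A$, and we work on the event that Lemma~\ref{lem:conc} holds for all of them.

Follow the run that has $|\zeta_h|\ge c_0$ and starts at the position of $b_1$. Let $r_i=\min\{2^{i-1}b_1^2,q\}$, so that $r_1\ge1/p$ and $r_R=q$. We show by induction that $\ip w\beta^2\ge r_i/10$ before round $i$. This is true for $i=1$. In round $i$, Lemma~\ref{lem:conc} with $\mathbf A=e_j\otimes\mathbf W(w)$ and $\mathbf A=\beta\otimes\mathbf W(w)$ shows that $u$ has the form required in Lemma~\ref{lem:step}. With $r=r_i$,
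\begin{equation}\label{eq:theta}
\theta^2=\zeta_h^2\ip w\beta^{2\kappa}\Big(\frac{\ip w\beta^2+p^{-1/2}}2\Big)^{k-1-\kappa}\ge c\,r^\kappa\max\{r,p^{-1/2}\}^{k-1-\kappa}.
\end{equation}
If $r\ge q_0$, then $\theta^2/\sigma^2\ge c\ell^4r^{k-1}N$, and \eqref{eq:snr} follows from the definition of $N$. If $r<q_0$, then $b_1^2\le r<p^{-1/2}$, so $N\ge p^{k/2}$ by Lemma~\ref{lem:N}(a). In this case
\[
\theta^2/\sigma^2\ge c\ell^4r^\kappa p^{(1+\kappa)/2}\ge c\ell^4pr
\]
for both values of $\kappa$, and \eqref{eq:snr} holds again. By Lemma~\ref{lem:step}, after the round $\ip w\beta^2\ge r_i/5\ge r_{i+1}/10$. This completes the induction. The last round produces a candidate with squared correlation at least $(1-o(1))q$.

In step 3 each statistic is within $\sigma$ of $|\zeta_h|\,|\ip w\beta|^k$. The largest of these values is at least $cq^{k/2}$, whereas $\sigma=o(q^{k/2})$ by Lemma~\ref{lem:N}(a). The maximum is taken over a product set. Hence $|\zeta_{\hat h}|$ and $|\ip{\hat\beta}\beta|$ are each within a factor $1-o(1)$ of their largest values. This proves (a).

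For (b), apply (a) with $q=\max\{q_0,1/2\}$. In step 4 we then have $\|u-\theta\beta\|_\infty\le\sigma$ with $|\theta|\ge c$, and $\sigma=o(\beta_{\min})$. So the entries of $u$ larger than $\sigma$ in size are exactly those in $S$, and they have the signs of $\theta\beta$. \qed

\section{Proof of Theorem \ref{thm:trade}}\label{sec:trade}

\emph{Part (a).} We make two changes to Algorithm~\ref{alg}. First, the runs start from all points of a $1/2$-net of the $t_0$-sparse unit vectors, chosen on each support separately. There are $p^{O(t_0)}$ such points, and one of them has squared correlation at least $Q_{t_0}/2$ with $\beta$. Second, in step 3 each average is replaced by the median of the averages over $\lceil t_0\ell^2\rceil$ equal groups.

Repeat the induction of Section~\ref{sec:upper} for the good starting point, with $r_i=\min\{2^{i-1}Q_{t_0},1/2\}$. If $Q_{t_0}\le r\le1/2$, Lemma~\ref{lem:N}(b) gives $r^{1-k}b(r)^{-2}\le3^k\max_{t\ge t_0}t/Q_t^k$. If $r=1/2<Q_{t_0}$, then $r^{1-k}b(r)^{-2}\le2^k\beta_{\min}^{-2}$. In both cases \eqref{eq:theta} implies \eqref{eq:snr}. So some candidate has squared correlation at least $1/2-o(1)$.

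The summands in step 3 have variance at most $k!$. By the inequalities of Chebyshev and Hoeffding, each median is within $C(t_0\ell^2/n')^{1/2}$ of its target, except with probability $\exp(-t_0\ell^2/8)$. This error is $o(1)$ because $t_0\le\beta_{\min}^{-2}$, and the probability allows a union bound over all candidates. Hence $|\zeta_{\hat h}|$ and $|\ip{\hat\beta}\beta|$ are bounded below, and step 4 succeeds as before.

\medskip\noindent\emph{Part (b).} Use Sections~\ref{sec:cond} and~\ref{sec:cert} with the given $t$, with $r=\rho=Q_t$, and with $\delta=1/2$. They apply because $D\le s\le p^{1/5}$ and $n\le s^{k+1}\le p^k$. Here $\gamma_a^2\le2b_t^2\le2r/t$. For transversal $B$ let $\Gamma_B=\sum_{j\in B}\gamma_{a(j)}^2$. Then
\[
\|\Psi_{B,\xi}\|^2=\prod_{i=1}^n\sum_{m\ge0}c_{i,m}^2\Gamma_B^m\le\exp\Big(\sum_{m\ge1}\lambda_m\Gamma_B^m\Big).
\]
If $|B|\le D$, then $\Gamma_B/r\le2|B|/t\le2\ell^{-4}$. Also $nr^k+1\le2t/\ell^4$. So on $\cE$, for large $p$,
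\[
\sum_{m\ge1}\lambda_m\Gamma_B^m\le(nr^k+1)\sum_{m\ge1}\Big(\frac{C\ell^3\Gamma_B}r\Big)^m\le\frac{2t}{\ell^4}\cdot\frac{C\ell^3|B|}t\le|B|.
\]
Deleting monomials and averaging over $\xi$ do not increase the norm, and the norm is multiplicative over disjoint sets of columns. Thus \eqref{eq:y} gives
\[
\|y_A\|^2\le(\vartheta_A^*)^2(|A|+1)^{2|A|}e^{|A|}.
\]
Now use Lemma~\ref{lem:cert}, the identity \eqref{eq:root}, and the bound $\sum_{j\in\Omega}L_{a(j)}^{-2}\le4s^2/p$. Summing over $v=|A\setminus\{j_0\}|$, we get
\[
\E[g^2\mid\cG]\le CL_{a_0}^{-2}\sum_{v=0}^D(v+2)^2\Big(\frac{CD^2s^2}p\Big)^v\le CL_{a_0}^{-2},
\]
because $D^2s^2\le p^{4/5}$. Apply \eqref{eq:t1} and \eqref{eq:t2} with $\cV_a^\iota=CL_a^{-2}$. The bracket in \eqref{eq:t1} is $O(s/p)$, which is $o(Q_t)$ since $Q_t\ge1/s$. The sum in \eqref{eq:t2} is $o(s-t)$. \qed

\section{Discussion}\label{sec:disc}

Up to logarithms, a link affects the efficient sample size only through $k$, and a coefficient vector only through its sorted magnitudes and the dimension. Equal magnitudes give the largest value of $N_k$, but for $k\ge2$ they are not representative. Moderate decay of the coefficients lowers the sample size by a power of $s$ and can remove the computational gap altogether.

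Our lower bounds are unconditional statements about polynomial estimators. They are evidence, and not proof, that all polynomial-time algorithms fail. Low-degree predictions are known to have exceptions, notably lattice methods for some noiseless links \citep{SZB}; see also \citet{JV}. We have also not shown that Algorithm~\ref{alg} can itself be written as a low-degree polynomial.

Several questions remain. The powers of the logarithm in Theorems~\ref{thm:lower} and~\ref{thm:upper} do not match, and we have not tried to optimize them. For $s>p^{1/5}$ the exact dependence on the degree is open, because Lemma~\ref{lem:diag} loses a power of $D$ at each leg. It would also be of interest to find the analogue of $N_k$ for several indices, where progress in one direction can change the exponent of another.

\appendix

\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:N}]
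(a) Since $q\ge q_0$, we have $b(q)^{-2}\ge1/q$ and $pq\ge1/q$. So $r=q$ gives the lower bound. For the upper bound, $pr^{2-k}\le p^k$ whenever $p^{-1/2}\le r\le1$. If $b_1^2<p^{-1/2}$, the choice $r=p^{-1/2}$ gives $p^{k/2}$.

(b) Let $t=t(2r)$. The coefficients of ranks $t(r),\dots,t$ have total squared mass above $r$, and each is at most $b(r)$. Hence $t\ge r/b(r)^2$. Also $Q_t\le2r+b_1^2\le3r$.

(c) We have $q_0=b_1^2\ge1/s$. If $q_0>1/2$, both sides are of order $s$. Otherwise let $q_0\le r\le1/2$. The coefficients of rank at least $t(r)$ have squared mass above $1/2$, so $b(r)^{-2}\le2s\le pr$. Thus the minimum in Definition~\ref{def:N} equals $b(r)^{-2}$. Part (b) and the term $t=s$ give one inequality. Conversely, if $Q_t\le1/2$, then $tb_t^2\le Q_t$ gives $t/Q_t^k\le Q_t^{1-k}b_t^{-2}\le N_k(\beta)$. If $Q_t>1/2$, then $t/Q_t^k\le2^ks$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
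Since $\E e^{W_i^2/4}=\sqrt2$ and $n\le p^k$, with probability $1-O(1/p)$ we have $\E[e^{W_i^2/4}\mid\cG]\le p^{k+1}$ for all $i$. On this event Jensen's inequality gives $\E[e^{W_i^2/(C\ell)}\mid\cG]\le2$. Now $c_{i,m}=\E[\He_m(W_i)\mid\cG]/\sqrt{m!}$, and $\He_m(w)=\E(w+\mathrm iG)^m$ for a standard normal $G$. It follows that $|c_{i,m}|\le K^m$ with $K=C\sqrt\ell\ge1$. The expansion of the logarithm expresses $\varkappa_{i,m}$ as a sum over the compositions of $m$, so
\[
|\varkappa_{i,m}|\le(2K)^m\min\Big\{1,\max_{1\le j\le m}|c_{i,j}|\Big\}.
\]
This proves the lemma for $m\ge k$. For $m<k$ it suffices to show that, with probability $1-O(1/p)$,
\begin{equation}\label{eq:low}
\sum_i\min\{c_{i,j}^2,K^{2j}\}\le CK^{2j}(nr^{k-j}+\ell)\qquad(1\le j<k).
\end{equation}

Drop the index $i$. Let $\mathbb Q$ be the product of the laws of $Y$ and $V$. Let $\mathcal M(z,v)$ be the density of $(Z,V)$ with respect to the product of two standard normal laws. For $0\le j<k$ define
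\[
\Lambda_j(y,v)=\E\Big[\mathcal M(Z,v)\,\He_j\Big(\frac{Z-\sqrt\rho\,v}{\sqrt{1-\rho}}\Big)\ \Big|\ Y=y\Big].
\]
As $Y$ and $V$ are independent given $Z$, the function $\Lambda_0$ is the density of $(Y,V)$ with respect to $\mathbb Q$, and $\sqrt{j!}\,c_j=\Lambda_j/\Lambda_0$. The Hermite generating function gives
\[
\E[\He_l(V)\He_j(W)\mid Z]=\rho^{l/2}(1-\rho)^{j/2}\He_{l+j}(Z).
\]
Therefore, in $L^2(\mathbb Q)$,
\[
\Lambda_j(y,v)=(1-\rho)^{j/2}\sum_{l\ge0}\frac{\rho^{l/2}}{l!}\He_l(v)\,\E[\He_{l+j}(Z)\mid Y=y].
\]
The terms with $1\le l+j<k$ vanish by the definition of $k$. Since $\rho\le1-\delta$,
\[
\|\Lambda_j-\one\{j=0\}\|_{L^2(\mathbb Q)}^2\le\sum_{l\ge k-j}\rho^l\frac{(l+j)!}{l!}\le C\rho^{k-j}.
\]
In particular $\PP(\Lambda_0<1/2)\le\mathbb Q(\Lambda_0<1/2)\le C\rho^k$. Splitting according to this event gives, for $j\ge1$,
\[
\E\min\{c_j^2,K^{2j}\}\le2\|\Lambda_j\|^2_{L^2(\mathbb Q)}+CK^{2j}\rho^k\le CK^{2j}r^{k-j}.
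\]
The summands in \eqref{eq:low} are independent and lie in $[0,K^{2j}]$, so \eqref{eq:low} follows from Chernoff's bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Suppose that $\zeta(Y)=0$ almost surely. For any $y$ with $\PP(Y\le y)>0$, there are then zeros $y'\le y$ of $\zeta$ for which $\PP(y'<Y\le y)$ is arbitrarily small. So $\zeta$ vanishes identically, which contradicts $\E[\He_k(Z)\mid Y]\ne0$. Hence $\PP(|\zeta(Y)|\ge c_0)>0$ for some $c_0>0$, and the first claim follows because $H\to\infty$.

Condition on the earlier batches, and let $U=\one\{Y\le y_h\}\ip{\mathbf H_k(X)}{\mathbf A}$. Since $\E[\mathbf H_k(X)\mid Z,\varepsilon]=\He_k(Z)\beta^{\otimes k}$, we have $\E U=\zeta_h\ip{\beta^{\otimes k}}{\mathbf A}$. The polynomial $\ip{\mathbf H_k(X)}{\mathbf A}$ has degree $k$ and second moment at most $k!$. Gaussian hypercontractivity gives $\|U\|_{L^m}\le m^{k/2}\sqrt{k!}$ for $m\ge2$. By the Marcinkiewicz--Zygmund inequality, the centered average of $n'$ copies of $U$ has $L^m$ norm at most $Cm^{(k+1)/2}/\sqrt{n'}$. Take $m=10\ell$ and apply Markov's inequality.
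\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
After rescaling and a change of sign we may assume $\theta=1$. The minimum in \eqref{eq:snr} is at least one, so $\sigma\le1/(2\ell)$. We have
\[
\ip u\beta\ge1-\sigma,\qquad\|u\|_2^2\le1+2\sigma+p\sigma^2.
\]
If the minimum is $pr$, then $p\sigma^2\le1/(4\ell^2r)$, and so $\ip{\bar u}\beta\ge(1-O(1/\ell))\sqrt r$.

Let $I$ be the support of $v$. For $j\in I$ we have $|\beta_j|>(\ell-1)\sigma$, hence $v_j=(1+O(1/\ell))\beta_j$. So $\ip{\bar v}\beta=(1+O(1/\ell))\|\beta_I\|_2$. If the minimum is $b(r)^{-2}$, then $b(r)\ge2\ell\sigma$. In that case $I$ contains every $j$ with $|\beta_j|\ge b(r)$, and $\|\beta_I\|_2^2\ge r$.

In both cases $\ip{\bar u}\beta$ and $\ip{\bar v}\beta$ are nonnegative. The last claim now follows from $\|\bar u+\bar v\|_2\le2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Arpino and Venkataramanan(2023)]{AV} Arpino, G. and Venkataramanan, R. (2023). Statistical-computational tradeoffs in mixed sparse linear regression. \emph{Conference on Learning Theory}.

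\bibitem[Bandeira et al.(2022)]{FP} Bandeira, A. S., El Alaoui, A., Hopkins, S. B., Schramm, T., Wein, A. S. and Zadik, I. (2022). The Franz--Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727.

\bibitem[Brennan and Bresler(2020)]{BB} Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. \emph{Conference on Learning Theory}.

\bibitem[Cai et al.(2023)]{CLY} Cai, J.-F., Li, J. and You, J. (2023). Provable sample-efficient sparse phase retrieval initialized by truncated power method. \emph{Inverse Problems} 39.

\bibitem[Cai et al.(2016)]{CLM} Cai, T. T., Li, X. and Ma, Z. (2016). Optimal rates of convergence for noisy sparse phase retrieval via thresholded Wirtinger flow. \emph{Annals of Statistics} 44.

\bibitem[Chen et al.(2025)]{CWLYW} Chen, S., Wu, B., Lu, M., Yang, Z. and Wang, T. (2025). Can neural networks achieve optimal computational-statistical tradeoff? An analysis on single-index model. \emph{International Conference on Learning Representations}; arXiv:2606.15219.

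\bibitem[Choo and d'Orsi(2021)]{CD} Choo, D. and d'Orsi, T. (2021). The complexity of sparse tensor PCA. \emph{Advances in Neural Information Processing Systems}.

\bibitem[Cook and Weisberg(1991)]{CW} Cook, R. D. and Weisberg, S. (1991). Comment on ``Sliced inverse regression for dimension reduction''. \emph{Journal of the American Statistical Association} 86.

\bibitem[Damian et al.(2023)]{DNGL} Damian, A., Nichani, E., Ge, R. and Lee, J. D. (2023). Smoothing the landscape boosts the signal for SGD: optimal sample complexity for learning single index models. \emph{Advances in Neural Information Processing Systems}.

\bibitem[Damian et al.(2024)]{DPLB} Damian, A., Pillaud-Vivien, L., Lee, J. D. and Bruna, J. (2024). Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.

\bibitem[Ding et al.(2024)]{DKWB} Ding, Y., Kunisky, D., Wein, A. S. and Bandeira, A. S. (2024). Subexponential-time algorithms for sparse PCA. \emph{Foundations of Computational Mathematics} 24.

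\bibitem[Fu et al.(2026)]{FJSW} Fu, D., Jones, C., Sohn, Y. and Wein, A. S. (2026). Degree-$o(n)$ optimality of approximate message passing. arXiv:2611.35830.

\bibitem[Jagatap and Hegde(2019)]{JH} Jagatap, G. and Hegde, C. (2019). Sample-efficient algorithms for recovering structured signals from magnitude-only measurements. \emph{IEEE Transactions on Information Theory} 65.

\bibitem[Jia and Vijayaraghavan(2026)]{JV} Jia, H. and Vijayaraghavan, A. (2026). Low-degree method fails to predict robust subspace recovery. arXiv:2603.02594.

\bibitem[Li(1991)]{Li91} Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{Journal of the American Statistical Association} 86.

\bibitem[Li(2026)]{ZLi} Li, Z. (2026). Almost sharp equivalence between approximate message passing and low-degree polynomials. arXiv:2609.06988.

\bibitem[Lou et al.(2025)]{LBP} Lou, M., Bresler, G. and Pananjady, A. (2025). Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs. Preprint.

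\bibitem[Neykov et al.(2015)]{NLL} Neykov, M., Lin, Q. and Liu, J. S. (2015). Signed support recovery for single index models in high-dimensions. arXiv:1511.02270.

\bibitem[Schramm and Wein(2022)]{ScW} Schramm, T. and Wein, A. S. (2022). Computational barriers to estimation from low-degree polynomials. \emph{Annals of Statistics} 50.

\bibitem[Sohn and Wein(2025)]{SoW} Sohn, Y. and Wein, A. S. (2025). Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407.

\bibitem[Song et al.(2021)]{SZB} Song, M. J., Zadik, I. and Bruna, J. (2021). On the cryptographic hardness of learning single periodic neurons. \emph{Advances in Neural Information Processing Systems}.

\bibitem[Wein(2025)]{Wein} Wein, A. S. (2025). Computational complexity of statistics: new insights from low-degree polynomials. arXiv:2506.10748.

\bibitem[Wu and Rebeschini(2021)]{WR} Wu, F. and Rebeschini, P. (2021). Hadamard Wirtinger flow for sparse phase retrieval. \emph{International Conference on Artificial Intelligence and Statistics}.

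\bibitem[Xu et al.(2025)]{XWE} Xu, M., Wang, J. and Eldar, Y. C. (2025). Sparse principal component analysis with energy profile dependent sample complexity. Preprint.

\bibitem[Yuan and Zhang(2013)]{YZ} Yuan, X.-T. and Zhang, T. (2013). Truncated power method for sparse eigenvalue problems. \emph{Journal of Machine Learning Research} 14.

\end{thebibliography}

\end{document}
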